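\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypo}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oW}{\overline{W}}
\newcommand{\du}{\,\mathrm{d}u}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step~}#1.~#2.\par\noindent\ignorespaces}

\begin{document}

\title[From polymer networks to elasticity by resampling]{From polymer-chain networks to nonlinear elasticity by resampling}
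\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cicalese, Gloria and Ruf showed that a random network of polymer-chains at positive temperature behaves at large scales like a hyperelastic body: its free energy converges, and its Gibbs measure satisfies a large deviation principle governed by a quasiconvex integral functional. We give a short proof of this result under the original hypotheses, volumetric term included. The interpolation inequality for partition functions, on which the earlier proof rests, is replaced by a resampling lemma that follows from Fubini's theorem. Both large deviation bounds then come from one comparison with a product of partition functions on cubes. We also give an elementary proof of the zero-temperature limit.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Random networks and hyperelasticity}
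Rubber can be described at two scales. At the scale of the sample, a deformation $v$ of a domain $D$ stores an energy $\int_D\oW(\nabla v)$, which is minimized at equilibrium. At the scale of the polymer-chains, the cross-links of a random network fluctuate according to a Gibbs measure. Cicalese, Gloria and Ruf \cite{CGR} proved that the first description is the large-volume limit of the second. The purpose of this article is to prove their theorems in a simpler way.

The argument of \cite{CGR} extends that of Koteck\'y and Luckhaus \cite{KL} for the lattice $\Z^d$; see \cite{DGI,Sh} for earlier results on scalar fields. Its core is an interpolation inequality, which imposes boundary values on configurations that are only known to be close to a given map in $L^p$. To prove it, one doubles the variables in a strip, so that a cut-off becomes an injective map, and estimates the Jacobian and the integral over the extra variables. Runa \cite{Ru} shortens other parts of \cite{KL} by integral representation theorems, and also relies on an interpolation argument.

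Our starting point is that no change of variables is needed. Freeze a configuration outside a set $S$ of sites. Whatever the frozen values, the partition function in $S$ is at most $C^{|S|}$. On the other hand, the weight of the unit box around any \emph{single} filling of $S$ is bounded below in terms of the energy of that filling. It is therefore enough to exhibit one good filling, which is a deterministic problem (Lemma~\ref{l.resample}). In this way we compare a small ball of $L^p$ directly with the set of configurations pinned outside a family of small cubes, whose weight factorizes. Besides the interpolation inequality, this removes the second subadditive process of \cite{CGR}, the equivalent definitions of the free energy, the counting of connected components, and the blow-up lemma.

Several ingredients are borrowed. The spanning-tree bound, the energy tail estimate and the use of subadditivity are those of \cite{KL,CGR}, the last going back in random media to \cite{DMM}. The choice of a good layer is De Giorgi's slicing argument \cite{DG}, which is also used in \cite{KL,CGR}. The resampling lemma is a quantitative relative of the finite-energy arguments of percolation theory \cite{NS}, and modifying a configuration on a thin region is customary for height functions \cite{CKP,Sh}. Apart from textbook analysis, the only result used without proof is the subadditive ergodic theorem.

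\subsection{The discrete model}
We recall the setting of \cite{CGR}. Fix dimensions $d,n$ and constants $r,R,C_0>0$ with $6R<C_0$.

\begin{definition}\label{d.graph}
An admissible graph $G$ consists of sites $\cL\subset\R^d$, edges $\B\subset\cL\times\cL$ and volumetric sites $\cL_1\subset\cL$ such that
\begin{itemize}
\item[(i)] every point of $\R^d$ is at distance at most $R$ from $\cL_1$;
\item[(ii)] distinct sites are at distance at least $r$;
\item[(iii)] every edge is shorter than $C_0$;
\item[(iv)] any two sites $x,y$ are joined by a path of edges inside $[x,y]+B_{C_0}(0)$;
\item[(v)] $\cL_1$ is in general position, so that its Delaunay triangulation is unique.
\end{itemize}
\end{definition}

Throughout, $G$ is a random admissible graph whose law is stationary and ergodic under the shifts of $\Z^d$. Let $\cC(x)$ and $\cC_1(x)$ be the Voronoi cells of $\cL$ and $\cL_1$. For $x\in\cL_1$, let $K_x$ be the union of the closed Delaunay simplices that meet $\cC_1(x)$. Given a bounded set $U\subset\R^d$, we write
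\[
U_\e=U/\e,\qquad U^\cL=U\cap\cL,\qquad U^\circ=\{x\in\cL:\dist(x,\R^d\setminus U)>C_0\},
\]
and $U_\e^\cL=(U_\e)^\cL$, $U_\e^\circ=(U_\e)^\circ$. The Hamiltonian of $u:U^\cL\to\R^n$ is
\begin{equation}\label{e.H}
H(U,u)=\sum_{\substack{(x,y)\in\B\\ x,y\in U}}f(x-y,u(x)-u(y))
+\sum_{\substack{x\in\cL_1\\ K_x\subset U}}|\cC_1(x)|\,W\Big(\fint_{\cC_1(x)}\det\nabla u_{\rm aff}\Big),
\end{equation}
where $u_{\rm aff}$ interpolates $u|_{\cL_1}$ affinely on the simplices. The second sum is present only if $n=d$.

\begin{hypo}\label{H1}
The functions $f,W$ are measurable and nonnegative, and for some $p>1$ and $C>0$,
\[
\tfrac1C|\xi|^p-C\le f(z,\xi)\le C(1+|\xi|^p),\qquad W(\lambda)\le C(1+|\lambda|^{p/d}).
\]
\end{hypo}

\begin{hypo}\label{H2}
Hypothesis~\ref{H1} holds, with $p\ge d$ unless $W\equiv0$, and
\begin{align*}
|f(z,\xi)-f(z,\zeta)|&\le C|\xi-\zeta|(1+|\xi|^{p-1}+|\zeta|^{p-1}),\\
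|W(\lambda)-W(\lambda')|&\le C|\lambda-\lambda'|(1+|\lambda|^{p/d-1}+|\lambda'|^{p/d-1}).
\end{align*}
\end{hypo}

Boundary values $\psi:\cL\to\R^n$ are imposed through the set
\[
\cB(U,\psi)=\{u:U^\cL\to\R^n:\ |u-\psi|<1\text{ on }U^\cL\setminus U^\circ\}.
\]
Let $D$ be a bounded Lipschitz domain and $\varphi\in\Lip(D,\R^n)$. We extend $\varphi$ to a Lipschitz map on $\R^d$ and set $\varphi_\e=\e^{-1}\varphi(\e\,\cdot)$. The partition function and the free energy at inverse temperature $\beta>0$ are
\[
Z^\beta_{\e,D,\varphi}=\int_{\cB(D_\e,\varphi_\e)}e^{-\beta H(D_\e,u)}\du,\qquad
\mathcal E^\beta_\e(D,\varphi)=-\frac{\log Z^\beta_{\e,D,\varphi}}{\beta|D_\e|}.
\]
Elements of $\cB(D_\e,\varphi_\e)$ are always extended by $\varphi_\e$ to all of $\cL$. For $u:\cL\to\R^n$, let $\Pi_\e u$ be the function equal to $\e u(x)$ on $\e\cC(x)$. The Gibbs measure $\mu^\beta_{\e,D,\varphi}$ is the law of $\Pi_\e u\in L^p(D)$ when $u$ has density $e^{-\beta H(D_\e,u)}/Z^\beta_{\e,D,\varphi}$ on $\cB(D_\e,\varphi_\e)$. We omit the target $\R^n$ from function spaces, and write $\varphi_\Lambda(z)=\Lambda z$ for $\Lambda\in\R^{n\times d}$.

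\subsection{Thermodynamic limit}
The following three statements form the first main result of \cite{CGR}. They hold on a single event of probability one, for all $\beta>0$ and all $\Lambda$, $D$, $\varphi$ as above.

\begin{theorem}\label{t.W}
Under Hypothesis~\ref{H1}, there is a deterministic, continuous and quasiconvex function $\oW^\beta:\R^{n\times d}\to\R$ such that
\[
\lim_{\e\downarrow0}\mathcal E^\beta_\e(D,\varphi_\Lambda)=\oW^\beta(\Lambda),\qquad
\tfrac1{C_\beta}|\Lambda|^p-C_\beta\le\oW^\beta(\Lambda)\le C_\beta(1+|\Lambda|^p).
\]
\end{theorem}

Set $J^\beta(v)=\int_D\oW^\beta(\nabla v)$ for $v\in\varphi+W^{1,p}_0(D)$, and $J^\beta=+\infty$ elsewhere in $L^p(D)$.

\begin{theorem}\label{t.free}
Under Hypothesis~\ref{H1}, $\lim_{\e\downarrow0}\mathcal E^\beta_\e(D,\varphi)=|D|^{-1}\inf J^\beta$.
\end{theorem}

\begin{theorem}\label{t.LDP}
Under Hypothesis~\ref{H1}, the functional $\mathcal I^\beta_{D,\varphi}=|D|^{-1}(J^\beta-\inf J^\beta)$ has compact sublevel sets in $L^p(D)$. For every open set $\mathcal U$ and every closed set $\mathcal V$ of $L^p(D)$,
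\[
\liminf_{\e\downarrow0}\frac{\log\mu^\beta_{\e,D,\varphi}(\mathcal U)}{\beta|D_\e|}\ge-\inf_{\mathcal U}\mathcal I^\beta_{D,\varphi},\qquad
\limsup_{\e\downarrow0}\frac{\log\mu^\beta_{\e,D,\varphi}(\mathcal V)}{\beta|D_\e|}\le-\inf_{\mathcal V}\mathcal I^\beta_{D,\varphi}.
\]
\end{theorem}

\subsection{Zero-temperature limit}
The second main result of \cite{CGR} holds on the same event. Our proof does not use the $\Gamma$-convergence theorem of \cite{ACG}.

\begin{theorem}\label{t.zero}
Under Hypothesis~\ref{H2}, the limit
\[
\oW^\infty(\Lambda)=\lim_{\e\downarrow0}\frac1{|D_\e|}\inf_{\cB(D_\e,\varphi_\Lambda)}H(D_\e,\cdot)
\]
exists, is deterministic and does not depend on $D$. It is quasiconvex, has two-sided $p$-growth, and
\begin{equation}\label{e.rate}
|\oW^\beta(\Lambda)-\oW^\infty(\Lambda)|\le\frac C\beta\big(1+\log\beta+|\Lambda|^{p-1}\big)\qquad\text{for all }\beta\ge1.
\end{equation}
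As $\beta\uparrow\infty$, $\mathcal I^\beta_{D,\varphi}$ $\Gamma$-converges in $L^p(D)$ to the functional $\mathcal I^\infty_{D,\varphi}$ built in the same way from $\oW^\infty$.
\end{theorem}

In particular \eqref{e.rate} contains the bound $C\beta^{-1}\log\beta\,(1+|\Lambda|^{p-1})$, which is proved in \cite{CGR} for $\beta\ge e$.

\subsection{Outline of the article}
Section~\ref{s.prelim} collects deterministic estimates, among them the resampling lemma. In Section~\ref{s.cubes} we construct $\oW^\beta$ on cubes. Theorems~\ref{t.W}--\ref{t.LDP} are proved in Section~\ref{s.LDP}, and Theorem~\ref{t.zero} in Section~\ref{s.zero}.

\section{Notation and preliminary estimates}\label{s.prelim}

The letter $C$ denotes constants that depend only on $d,n,p,r,R,C_0$ and the constant in the hypotheses. Since $\beta f$ and $\beta W$ again satisfy Hypothesis~\ref{H1}, we take $\beta=1$ and drop it from the notation unless stated otherwise. Cubes have sides parallel to the axes, and $|S|$ is the cardinality of $S$ if $S$ is finite. For $u:\cL\to\R^n$ and a finite set $S\subset\cL$, we put
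\[
[u]_x=\max\{|u(y)-u(x)|:y\in\cL,\ |y-x|\le C_0\},\qquad E(S,u)=\sum_{x\in S}\big(1+[u]_x^p\big).
\]

Given $D$ and $\varphi$, we abbreviate $\cB_\e=\cB(D_\e,\varphi_\e)$, and for Borel sets $A\subset\cB_\e$ and $M>0$,
\begin{gather*}
Z_\e(A)=\int_Ae^{-H(D_\e,u)}\du,\qquad\Phi_\e(A)=-\e^d\log Z_\e(A),\\
\cS_{\e,M}=\{u\in\cB_\e:\e^dE(D_\e^\cL,u)\le M\}.
\end{gather*}
If $O\subset D$ is open and $\psi\in\Lip(\R^d,\R^n)$ equals $\varphi$ outside a compact subset of $D$, the set of \emph{pinned configurations} is
\[
\cP_\e(O,\psi)=\{u:D_\e^\cL\to\R^n:\ |u-\psi_\e|<1\text{ on }D_\e^\cL\setminus O_\e^\circ\}.
\]
For small $\e$ we have $\psi_\e=\varphi_\e$ on $\cL\setminus D_\e^\circ$, so that $\cP_\e(O,\psi)\subset\cB_\e=\cP_\e(D,\varphi)$.

\subsection{Geometric estimates}
The cells $\cC(x)$ and $\cC_1(x)$ contain $B_{r/2}(x)$ and lie in $\overline B_R(x)$. Delaunay simplices have circumradius at most $R$, so $K_x\subset\overline B_{3R}(x)$. On a simplex $T$ with vertices $x_0,\dots,x_d$,
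\begin{equation}\label{e.det}
d!\,|T|\det\nabla u_{\rm aff}=\pm\det\big(u(x_1)-u(x_0),\dots,u(x_d)-u(x_0)\big).
\end{equation}
The argument of $W$ in \eqref{e.H} is thus a linear combination, with bounded coefficients, of boundedly many such determinants. We can therefore treat the two sums in \eqref{e.H} alike. With $K_{(x,y)}=\{x,y\}$ for edges, write
\[
H(U,u)=\sum_{a:\,K_a\subset U}h_a(u),\qquad a\in\B\sqcup\cL_1 .
\]
Each $K_a$ contains a site and has diameter less than $C_0$, and a unit ball meets at most $C$ of these sets. The interaction $h_a\ge0$ depends only on the differences of $u$ on $K_a^\cL$. Moreover,
\begin{align}
K_a\cap U^\circ\ne\emptyset\quad&\Longrightarrow\quad K_a\subset U,\label{e.range}\\
x\in K_a^\cL\text{ and }|u-w|<1\text{ on }K_a^\cL\quad&\Longrightarrow\quad h_a(u)\le C(1+[w]_x^p).\label{e.upper}
\end{align}

\begin{lemma}\label{l.lip}
Let $\psi\in\Lip(\R^d,\R^n)$, let $\Gamma$ be compact, and let $S(\e)\subset\cL$ be sets of sites whose distance to $\Gamma_\e$ is bounded uniformly in $\e$. Then
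\[
\limsup_{\e\downarrow0}\e^dE(S(\e),\psi_\e)\le C\int_\Gamma(1+|\nabla\psi|^p).
\]
\end{lemma}

\begin{proof}
For $z\in\e\cC(x)$ we have $[\psi_\e]_x\le 2\e^{-1}\sup_{|z'-z|\le2C_0\e}|\psi(z')-\psi(z)|$. The right side is bounded, and its upper limit is at most $4C_0|\nabla\psi(z)|$ almost everywhere by Rademacher's theorem. Integrate over the cells $\e\cC(x)$, $x\in S(\e)$, and apply the reverse Fatou lemma.
\end{proof}

In particular $|D_\e^\cL|\le C|D_\e|$ for small $\e$, and only $o(\e^{-d})$ sites lie within a fixed distance of $\partial D_\e$.

\begin{lemma}\label{l.compact}
Let $u_\e\in\cP_\e(O,\psi)\cap\cS_{\e,M}$ along a sequence $\e\downarrow0$. Then a subsequence of $\Pi_\e u_\e$ converges in $L^p(D)$ to some $v\in\psi+W^{1,p}_0(O)$ with $\int_D|\nabla v|^p\le C_1M$. The constant $C_1$ depends only on $d,n,p,R$.
\end{lemma}

\begin{proof}
For $w:\cL\to\R^n$, let $\hat w$ be the convolution of $\Pi_\e w$ with a standard mollifier supported in $B_{R\e}(0)$. On $\e\cC(x)$ it involves only sites within $3R<C_0$ of $x$. Hence
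\begin{equation}\label{e.moll}
\e^{-1}|\hat w-\Pi_\e w|+|\nabla\hat w|\le C[w]_x\qquad\text{a.e. on }\e\cC(x).
\end{equation}
Let $g_\e=(u_\e-\psi_\e)\mathbf 1_{O_\e^\circ}$. Then $|u_\e-\psi_\e-g_\e|<1$ on $\cL$, so $[g_\e]_x\le[u_\e]_x+C_0\Lip(\psi)+2$. Also $[g_\e]_x=0$ for $x\notin D_\e$, and $\hat g_\e\in C_c^\infty(O)$. By \eqref{e.moll}, $\hat g_\e$ is bounded in $W^{1,p}_0(O)$ and $\Pi_\e u_\e-\psi-\hat g_\e\to0$ in $L^p(D)$. Rellich's theorem gives the limit $v$. On any open $D'\Subset D$, \eqref{e.moll} also shows that $\hat u_\e\to v$ in $L^p$ and that $\int_{D'}|\nabla\hat u_\e|^p\le C_1M$ for small $\e$. This gives the last bound.
\end{proof}

\subsection{Estimates on partition functions}
For a finite set $S\subset\cL$, let $H_S=\sum_{a:\,K_a\cap S\ne\emptyset}h_a$. The next two lemmas follow \cite{KL,CGR}.

\begin{lemma}\label{l.tree}
Let $0<s\le1$. Whatever the values of $u$ outside $S$,
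\begin{equation}\label{e.tree}
\int_{(\R^n)^S}e^{-sH_S(u)}\prod_{x\in S}\mathrm du(x)\le(Cs^{-n/p})^{|S|}.
\end{equation}
Consequently, for every bounded $U$ and every $\psi$,
\begin{equation}\label{e.tree2}
\int_{\cB(U,\psi)}e^{-sH(U,u)}\du\le(Cs^{-n/p})^{|U^\cL|}.
\end{equation}
\end{lemma}

\begin{proof}
The graph is infinite and connected. List $S=\{x_1,\dots,x_m\}$ by nondecreasing graph distance to $\cL\setminus S$. Each $x_j$ has a neighbor $y_j$ that lies outside $S$ or precedes it in the list. These $m$ edges are distinct, so $H_S(u)\ge\sum_j(\frac1C|u(x_j)-u(y_j)|^p-C)$. Integrating $u(x_m),\dots,u(x_1)$ in this order gives \eqref{e.tree}. For \eqref{e.tree2}, take $S=U^\circ$. Then $H(U,\cdot)\ge H_S$ by \eqref{e.range}, and the remaining variables range over unit balls.
\end{proof}

\begin{lemma}\label{l.tail}
If $\e$ is small enough, depending on $D$ and $\varphi$, then
\begin{align}
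E(D_\e^\cL,u)&\le C\big(H(D_\e,u)+|D_\e|\big)&&\text{for all }u\in\cB_\e,\label{e.coercive}\\
\Phi_\e(\cB_\e\setminus\cS_{\e,M})&\ge M/C-C|D|&&\text{for all }M>0.\label{e.tail}
\end{align}
\end{lemma}

\begin{proof}
By Definition~\ref{d.graph}(iv), $[u]_x^p\le C\sum|u(y)-u(y')|^p$, where the sum runs over the boundedly many edges in $B_{2C_0}(x)$. Sum over $x\in D_\e^\cL$. The edges with both endpoints in $D_\e$ are controlled by the lower bound on $f$. Any other edge has no endpoint in $D_\e^\circ$, so it contributes at most $(2+C_0\Lip(\varphi))^p$. Such edges occur only for the $o(\e^{-d})$ sites $x$ within $2C_0$ of $\partial D_\e$. This proves \eqref{e.coercive}.

Thus $H\ge\e^{-d}(M/C-|D|)$ on $\cB_\e\setminus\cS_{\e,M}$. Write $e^{-H}=e^{-H/2}e^{-H/2}$, and use this bound for one factor and \eqref{e.tree2} for the other.
\end{proof}

We come to the lemma that replaces the interpolation inequality. Note that $w$ may depend on $u$ in an arbitrary way.

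\begin{lemma}[Resampling]\label{l.resample}
Let $S\subset D_\e^\circ$, let $L\ge0$, and let $A,A'\subset\cB_\e$ be Borel sets. Suppose that for every $u\in A$ there is a configuration $w$ such that
\begin{itemize}
\item[(a)] $w=u$ outside $S$, and $E(S,w)\le L$;
\item[(b)] $A'$ contains every $u'$ with $u'=w$ outside $S$ and $|u'-w|<1$ on $S$.
\end{itemize}
Then $Z_\e(A)\le e^{CL}Z_\e(A')$.
\end{lemma}

\begin{proof}
By \eqref{e.range}, $H(D_\e,\cdot)-H_S$ does not depend on the values on $S$. Fix values outside $S$ for which the section of $A$ is nonempty, and take the $w$ associated with one point of this section. The integral of $e^{-H_S}$ over the section of $A$ is at most $C^{|S|}$, by \eqref{e.tree}. Over the section of $A'$ it is at least $|B_1|^{|S|}e^{-CL}$, by (a), (b) and \eqref{e.upper}; here $B_1$ is the unit ball of $\R^n$. Since $|S|\le E(S,w)\le L$, Fubini's theorem concludes the proof.
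\end{proof}

Finally, pinning decouples disjoint regions. Set
\[
F(U,\psi)=-\log\int_{\cB(U,\psi)}e^{-H(U,u)}\du .
\]
This quantity does not change if a constant is added to $\psi$.

\begin{lemma}\label{l.factor}
Let $U_1,\dots,U_m$ be disjoint subsets of a bounded set $U$, where $m\ge0$. Let $Y=U^\cL\setminus\bigcup_jU_j^\circ$ and $\cP=\{u:U^\cL\to\R^n:|u-\psi|<1\text{ on }Y\}$. Then
\begin{equation}\label{e.factor}
F(U,\psi)\le-\log\int_\cP e^{-H(U,u)}\du=\sum_jF(U_j,\psi)+\Delta,\qquad|\Delta|\le CE(Y,\psi).
\end{equation}
Call $a$ \emph{crossing} if $K_a$ is contained in $U$ but in no $U_j$. If $U=\bigcup_jU_j$ and $\psi=\varphi_\Lambda$, then $\Delta$ is at most $c_\Lambda:=C(1+|\Lambda|^p)$ times the number of crossing $a$.
\end{lemma}

\begin{proof}
The first inequality holds because $\cP\subset\cB(U,\psi)$. The set $\cP$ is the product of the sets $\cB(U_j,\psi)$ and of one unit ball for each site of $U\setminus\bigcup_jU_j$. The difference $H(U,u)-\sum_jH(U_j,u)$ is the sum of the crossing interactions. By \eqref{e.range}, all sites of a crossing $K_a$ belong to $Y$, so on $\cP$ we may bound $h_a$ by \eqref{e.upper} with $w=\psi$. Both claims now follow from Fubini's theorem.
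\end{proof}

The case $m=0$ and \eqref{e.tree2} give
\begin{equation}\label{e.Fbounds}
-C|U^\cL|\le F(U,\psi)\le CE(U^\cL,\psi).
\end{equation}

\section{Thermodynamic limit on cubes: Construction of $\oW^\beta$}\label{s.cubes}

We use the subadditive ergodic theorem of Akcoglu and Krengel \cite{AK} in the following form; see \cite[Section~4]{LM} and \cite[Proposition~1]{DMM}.

\begin{theorem}\label{t.AK}
Let $\sigma(U,G)$ be defined for finite unions $U$ of cells $z+[0,1)^d$, $z\in\Z^d$, and be measurable in $G$. Assume that $|\sigma(U,G)|\le c|U|$ for some constant $c$, that $\sigma(U+z,G+z)=\sigma(U,G)$ for $z\in\Z^d$, and that $\sigma(\cdot,G)$ is subadditive on disjoint sets. Then there is a constant $\gamma$ such that, almost surely, $\sigma(kQ,G)/|kQ|\to\gamma$ along the integers $k\uparrow\infty$, for every half-open cube $Q$ with integer vertices.
\end{theorem}

\begin{proposition}\label{p.cubes}
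There is a deterministic continuous function $\oW$ with $\frac1C|\Lambda|^p-C\le\oW(\Lambda)\le C(1+|\Lambda|^p)$ such that, for each $\Lambda$, almost surely,
\begin{equation}\label{e.cubes}
\lim_{\e\downarrow0}\e^dF(Q_\e,\varphi_\Lambda)=|Q|\,\oW(\Lambda)\qquad\text{for all open cubes }Q.
\end{equation}
\end{proposition}

\begin{proof}
There are three steps.

\step1{Existence of the limit}
Let $\nu(U)$ be the number of $a$ such that $K_a$ meets $U$ without being contained in it, and set $\sigma(U)=F(U,\varphi_\Lambda)+c_\Lambda\nu(U)$. Let $U=U_1\sqcup U_2$. The crossing interactions and those counted by $\nu(U)$ form disjoint classes, and each of them is counted by $\nu(U_1)$ or $\nu(U_2)$. Hence $\sigma$ is subadditive by Lemma~\ref{l.factor}. It is bounded as required by \eqref{e.Fbounds}, and covariant by the substitution $u\mapsto u(\cdot-z)+\Lambda z$. Let $\oW(\Lambda)$ be the constant of Theorem~\ref{t.AK}. The term $\nu(kQ)=O(k^{d-1})$ does not affect the limit.

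Given an open cube $Q$, choose half-open cubes $Q'\Subset Q\Subset Q''$ with vertices in $q^{-1}\Z^d$ for some integer $q$. Let $k$ be the largest multiple of $q$ not exceeding $1/\e$. For small $\e$ we have $kQ'\subset Q_\e\subset kQ''$. Apply \eqref{e.factor} with $m=1$ to both inclusions. By Lemma~\ref{l.lip}, all limit points of $\e^dF(Q_\e,\varphi_\Lambda)$ lie between
\[
|Q''|\oW(\Lambda)-Cc_\Lambda|Q''\setminus Q'|\qquad\text{and}\qquad|Q'|\oW(\Lambda)+Cc_\Lambda|Q''\setminus Q'|.
\]
Letting $Q'$ and $Q''$ tend to $Q$ proves \eqref{e.cubes}.

\step2{Growth}
By \eqref{e.Fbounds}, $-C\le\oW(\Lambda)\le C(1+|\Lambda|^p)$. Take $D=Q=(-\frac12,\frac12)^d$, $\varphi=\varphi_\Lambda$ with $\Lambda\ne0$, and $M=|\Lambda|^p/(2C_1)$. By Jensen's inequality, $\int_Q|\nabla v|^p\ge|\Lambda|^p$ for all $v\in\varphi_\Lambda+W^{1,p}_0(Q)$. Lemma~\ref{l.compact} then shows that $\cS_{\e,M}$ is empty for small $\e$, and \eqref{e.tail} gives the lower bound.

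\step3{Continuity}
Keep this cube $Q$, and let $t=|\Lambda-\Lambda'|\in(0,\frac12)$. Choose $\chi\in C_c^\infty(Q;[0,1])$ equal to $1$ on $Q'=(1-t)Q$, with $|\nabla\chi|\le C/t$. The map $\psi=\varphi_\Lambda+\chi(\varphi_{\Lambda'}-\varphi_\Lambda)$ equals $\varphi_\Lambda$ near $\partial Q$ and $\varphi_{\Lambda'}$ on $Q'$, and $|\nabla\psi|\le|\Lambda|+C$. Apply \eqref{e.factor} to $Q'_\e\subset Q_\e$ and $\psi_\e$. By \eqref{e.cubes} and Lemma~\ref{l.lip},
\[
\oW(\Lambda)\le(1-t)^d\,\oW(\Lambda')+Ct(1+|\Lambda|^p)\le\oW(\Lambda')+Ct(1+|\Lambda|^p).
\]
Exchanging $\Lambda$ and $\Lambda'$ gives continuity.
\end{proof}

We define $\beta\oW^\beta$ by applying Proposition~\ref{p.cubes} to $\beta H$. Let $\mathcal G'$ be the event, of probability one, that \eqref{e.cubes} holds for all rational $\Lambda$ and all rational $\beta>0$. The function $\beta\mapsto-\log\int e^{-\beta H}$ is nondecreasing, and concave by H\"older's inequality. Hence $\beta\mapsto\beta\oW^\beta(\Lambda)$ is concave, and so continuous on $(0,\infty)$. By monotonicity, on $\mathcal G'$ the convergence \eqref{e.cubes} holds for all rational $\Lambda$ and \emph{all} $\beta>0$. From now on $G\in\mathcal G'$.

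\section{Large deviation principle: Proof of Theorems~\ref{t.W}, \ref{t.free} and~\ref{t.LDP}}\label{s.LDP}

For a Borel set $\mathcal V\subset L^p(D)$, we write $Z_\e(\mathcal V)$ and $\Phi_\e(\mathcal V)$ for the values of $Z_\e$ and $\Phi_\e$ on $\{u\in\cB_\e:\Pi_\e u\in\mathcal V\}$. Open balls of $L^p(D)$ are denoted by $B(v,\kappa)$, and its norm by $\|\cdot\|_p$.

\subsection{Free energy of small balls}
We first approximate a given deformation by maps that are affine on small cubes.

\begin{lemma}\label{l.approx}
Let $v\in\varphi+W^{1,p}_0(D)$. For each integer $N\ge2$ there are a number $\tau_N>0$, a finite union $O_N\subset D$ of disjoint open cubes of side at most $1/N$, and a Lipschitz map $\psi_N$ equal to $\varphi$ outside a compact subset of $D$, such that
\begin{itemize}
\item[(i)] on each cube of $O_N$, $\psi_N$ is affine with rational gradient;
\item[(ii)] $\|\psi_N-v\|_p\le\tau_N/N$, and $\psi_N\to v$ in $W^{1,p}(D)$ as $N\uparrow\infty$;
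\item[(iii)] $\Gamma_N=\{z\in\overline D:\dist(z,\R^d\setminus O_N)\le(N+1)\tau_N\}$ satisfies $|\Gamma_N|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $N$. For $\rho>0$, consider the open cubes $Q$ of the grid $\rho\Z^d$ that are contained in $D$. Let $\ell_Q$ be affine, with the same mean as $v$ on $Q$ and with a rational gradient within $\rho$ of $\fint_Q\nabla v$. Local averages converge in $L^p$, so Poincar\'e's inequality gives
\[
\sum_Q\int_Q\big(\rho^{-p}|v-\ell_Q|^p+|\nabla v-\nabla\ell_Q|^p\big)\to0\qquad\text{as }\rho\downarrow0.
\]
Let $Q'$ be the concentric open cube of side $(1-\frac1N)\rho$. Choose $\chi_Q\in C_c^\infty(Q;[0,1])$ equal to $1$ on $Q'$ with $|\nabla\chi_Q|\le CN/\rho$, and $\tilde v\in\varphi+C_c^\infty(D)$ with $\|\tilde v-v\|_{W^{1,p}}\le\rho^2$. Then $\psi=\tilde v+\sum_Q\chi_Q(\ell_Q-\tilde v)$ satisfies
\[
\rho^{-1}\|\psi-v\|_p+\|\nabla\psi-\nabla v\|_p+\big|\overline D\setminus{\textstyle\bigcup} Q\big|\to0\qquad\text{as }\rho\downarrow0.
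\]
Pick $\rho\le1/N$ for which this sum is at most $N^{-3}$, and set $\psi_N=\psi$, $O_N=\bigcup Q'$, $\tau_N=\rho/N^2$. Then (i) and (ii) hold. Since $\Gamma_N\cap Q$ lies within $3\rho/N$ of $\partial Q$, we have $|\Gamma_N|\le N^{-3}+C|D|/N$.
\end{proof}

\begin{proposition}\label{p.balls}
For every $v\in\varphi+W^{1,p}_0(D)$,
\[
\sup_{\kappa>0}\limsup_{\e\downarrow0}\Phi_\e(B(v,\kappa))\le J(v)\le\sup_{\kappa>0}\liminf_{\e\downarrow0}\Phi_\e(B(v,\kappa)).
\]
\end{proposition}

\begin{proof}
By \eqref{e.tail} we may fix $M$ such that, for small $\e$,
\begin{equation}\label{e.M}
\Phi_\e(\cB_\e\setminus\cS_{\e,M})\ge J(v)+1.
\end{equation}
Take $\tau,O,\psi,\Gamma$ from Lemma~\ref{l.approx}, omitting the index $N$, and write $\cP_\e=\cP_\e(O,\psi)$. By (ii) and (iii), the positive numbers $\omega_N=\int_\Gamma(1+|\nabla\psi|^p)$ tend to zero. Below, $\e$ is always small in terms of $N$; in particular $C_0\e\le\tau$.

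\step1{Free energy of the pinned set}
Apply Lemma~\ref{l.factor} to $U=D_\e$, the cubes of $O_\e$ and $\psi_\e$. Here $Y=D_\e^\cL\setminus O_\e^\circ\subset\Gamma_\e$. By (i), \eqref{e.cubes} and Lemma~\ref{l.lip}, every limit point of $\Phi_\e(\cP_\e)$ lies within $C\omega_N$ of $\int_O\oW(\nabla\psi)$. This integral tends to $J(v)$ by (ii) and (iii), since $\oW$ is continuous with $p$-growth. Thus
\begin{equation}\label{e.pinned}
\lim_{N\uparrow\infty}\limsup_{\e\downarrow0}|\Phi_\e(\cP_\e)-J(v)|=0.
\end{equation}

\step2{Pinned configurations are close to $v$}
Fix $\kappa>0$. By Poincar\'e's inequality on the cubes of $O$, every limit $v'$ provided by Lemma~\ref{l.compact} satisfies
\[
\|v'-\psi\|_p\le\frac CN\big(M^{1/p}+\|\nabla\psi\|_p\big).
\]
For large $N$, all these limits belong to $B(v,\kappa)$. Hence $\Pi_\e$ maps $\cP_\e\cap\cS_{\e,M}$ into $B(v,\kappa)$ for small $\e$, and
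\[
Z_\e(B(v,\kappa))\ge Z_\e(\cP_\e)-Z_\e(\cB_\e\setminus\cS_{\e,M})\ge\tfrac12Z_\e(\cP_\e)
\]
by \eqref{e.M} and \eqref{e.pinned}. Letting $\e\downarrow0$ and then $N\uparrow\infty$ proves the first inequality.

\step3{Configurations close to $v$ can be pinned}
Now take $\kappa=\tau/N$. For $x\in\cL$ let $t(x)=\tau^{-1}\dist(\e x,\R^d\setminus O)$, and for $1\le i\le N$ set
\begin{gather*}
\theta_i=\min\{1,(t-i)_+\},\\
S_i=\{x\in D_\e^\circ:t(x)<i+1\},\qquad\Sigma_i=\{x\in\cL:i\le t(x)<i+1\}.
\end{gather*}
The layers $\Sigma_i$ are disjoint subsets of $D_\e^\cL$. Every $u\in\cS_{\e,M}$ with $\Pi_\e u\in B(v,\kappa)$ therefore belongs to one of the sets
\[
A_i=\{u\in\cB_\e:\ \Pi_\e u\in B(v,\kappa),\ \e^dE(\Sigma_i,u)\le M/N\}.
\]
We apply Lemma~\ref{l.resample} with $S=S_i$, $A=A_i$ and $A'=\cP_\e$. Given $u\in A_i$, put $g=u-\psi_\e$, so that $|g|<1$ on $\cL\setminus D_\e^\circ$. Define
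\[
w=\psi_\e+\theta_ig\quad\text{on }S_i,\qquad w=u\quad\text{on }\cL\setminus S_i.
\]
A site $x\in D_\e^\circ\setminus O_\e^\circ$ has $t(x)\le1$, so $x\in S_i$ and $w(x)=\psi_\e(x)$. The sites outside $D_\e^\circ$ are pinned already and are not resampled. Hence condition (b) holds.

It remains to estimate $E(S_i,w)$. Since $\theta_i=1$ on $D_\e^\circ\setminus S_i$, the configuration $w$ differs from $\tilde w=\psi_\e+\theta_ig$ by less than $1$ at every site. Moreover
\begin{align*}
\tilde w(y)-\tilde w(x)={}&\theta_i(x)\big(u(y)-u(x)\big)+(1-\theta_i(x))\big(\psi_\e(y)-\psi_\e(x)\big)\\
&+\big(\theta_i(y)-\theta_i(x)\big)g(y).
\end{align*}
We have $\theta_i=0$ on $S_i\setminus\Sigma_i$, and $|\theta_i(y)-\theta_i(x)|\le C_0\e/\tau\le1$ if $|y-x|\le C_0$. So for $x\in S_i$,
\[
[w]_x\le3+[\psi_\e]_x+\mathbf 1_{\Sigma_i}(x)[u]_x+\frac{C_0\e}\tau\max\{|g(y)|:y\in D_\e^\circ,\ |y-x|\le C_0\}.
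\]
Take $p$-th powers and sum over $S_i\subset\Gamma_\e$. The cells $\e\cC(y)$ with $y\in D_\e^\circ$ lie in $D$. Also $\|\Pi_\e g\|_p\le3\kappa$, by (ii) and the uniform convergence $\Pi_\e\psi_\e\to\psi$. With Lemma~\ref{l.lip} we obtain, for small $\e$ and uniformly in $i$ and $u\in A_i$,
\[
\e^dE(S_i,w)\le C\big(\omega_N+M/N+(\kappa/\tau)^p\big)=:\gamma_N .
\]
Here $\gamma_N\to0$, because $\kappa/\tau=1/N$. Lemma~\ref{l.resample} now yields
\[
Z_\e(B(v,\kappa))\le N\exp(C\gamma_N\e^{-d})\,Z_\e(\cP_\e)+Z_\e(\cB_\e\setminus\cS_{\e,M}).
\]
By \eqref{e.M} and \eqref{e.pinned}, letting $\e\downarrow0$ and then $N\uparrow\infty$ proves the second inequality.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorems~\ref{t.free} and~\ref{t.LDP}]
There are two steps.

\step1{Open and closed sets}
For an open set $\mathcal U$, Proposition~\ref{p.balls} gives at once
\begin{equation}\label{e.open}
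\limsup_{\e\downarrow0}\Phi_\e(\mathcal U)\le\inf_{\mathcal U}J.
\end{equation}
Let $\mathcal V$ be closed and let $m<\inf_{\mathcal V}J$ be a real number. By \eqref{e.tail}, choose $M$ with $\Phi_\e(\cB_\e\setminus\cS_{\e,M})\ge m$ for small $\e$. The set
\[
\mathcal K=\Big\{v\in\mathcal V\cap(\varphi+W^{1,p}_0(D)):\int_D|\nabla v|^p\le C_1M\Big\}
\]
is compact in $L^p(D)$. By Proposition~\ref{p.balls}, it is covered by finitely many open balls $\mathcal U_j$ with $\liminf_\e\Phi_\e(\mathcal U_j)\ge m$. For small $\e$ these balls also cover $\mathcal V\cap\Pi_\e\cS_{\e,M}$, since otherwise Lemma~\ref{l.compact} would give a point of $\mathcal K$ outside their union. Thus $Z_\e(\mathcal V)\le\sum_jZ_\e(\mathcal U_j)+Z_\e(\cB_\e\setminus\cS_{\e,M})$. As $m$ was arbitrary,
\begin{equation}\label{e.closed}
\liminf_{\e\downarrow0}\Phi_\e(\mathcal V)\ge\inf_{\mathcal V}J.
\end{equation}
The choice $\mathcal U=\mathcal V=L^p(D)$ gives $\Phi_\e(\cB_\e)\to\inf J$, which is Theorem~\ref{t.free}. Subtracting this limit from \eqref{e.open} and \eqref{e.closed} and dividing by $-|D|$ gives the two bounds of Theorem~\ref{t.LDP}.

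\step2{Sublevel sets}
Let $J(v_j)\le m$. By the lower bound on $\oW$, a subsequence converges in $L^p(D)$ to some $v\in\varphi+W^{1,p}_0(D)$. Every ball $B(v,\kappa)$ contains some $v_j$, so $\limsup_\e\Phi_\e(B(v,\kappa))\le m$ by \eqref{e.open}. Proposition~\ref{p.balls} gives $J(v)\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.W}]
Continuity and growth were shown in Proposition~\ref{p.cubes}. Fix $\Lambda$, and take one graph in $\mathcal G'$ for which \eqref{e.cubes} holds with this $\Lambda$. Comparison with Theorem~\ref{t.free} gives, for every open cube $Q$, the deterministic identity
\[
\oW(\Lambda)=\inf\Big\{\fint_Q\oW(\nabla v):v\in\varphi_\Lambda+W^{1,p}_0(Q)\Big\}.
\]
Hence $\oW$ is quasiconvex. The identity remains true with $D$ in place of $Q$: extend $v$ by $\varphi_\Lambda$ to a cube containing $D$. Theorem~\ref{t.free} now gives $\mathcal E_\e(D,\varphi_\Lambda)\to\oW(\Lambda)$ for all $G\in\mathcal G'$, all $\Lambda$ and all $D$.
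\end{proof}

\section{Zero-temperature limit: Proof of Theorem~\ref{t.zero}}\label{s.zero}

We restore the parameter $\beta\ge1$. The estimates of Section~\ref{s.prelim} are applied to $H$ itself, so no constant depends on $\beta$. Let $\varphi=\varphi_\Lambda$, let $\e$ be small, and set $m_\e=|D_\e|^{-1}\inf_{\cB_\e}H(D_\e,\cdot)$. Testing with $\varphi_\Lambda$ gives $0\le m_\e\le C(1+|\Lambda|^p)$.

\begin{proof}[Proof of Theorem~\ref{t.zero}]
We compare $\mathcal E^\beta_\e(D,\varphi_\Lambda)$ with $m_\e$ before passing to the limit.

\step1{Lower bound}
Let $s=(1+|\Lambda|)^{-p}$. On $\cB_\e$ we have $\beta H\ge(\beta-s)m_\e|D_\e|+sH$. By \eqref{e.tree2},
\[
\mathcal E^\beta_\e(D,\varphi_\Lambda)\ge m_\e-\frac{sm_\e+C(1+|\log s|)}\beta\ge m_\e-\frac C\beta(1+|\Lambda|^{p-1}).
\]

\step2{Upper bound}
Choose $u\in\cB_\e$ with $H(D_\e,u)\le(m_\e+\beta^{-1})|D_\e|$, and let $A$ be the set of $u'\in\cB_\e$ with $|u'-u|<1/\beta$ at every site. It is a product of sets each containing a ball of radius $1/(2\beta)$, so its volume is at least $(C\beta)^{-C|D_\e|}$. For $u'\in A$ and $x\in K_a^\cL$, Hypothesis~\ref{H2} gives
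\[
|h_a(u')-h_a(u)|\le\frac C\beta(1+[u]_x)^{p-1}.
\]
For edges this is immediate. For volumetric terms, \eqref{e.det} shows that the argument of $W$ is bounded by $C(1+[u]_x)^d$ and changes by at most $C\beta^{-1}(1+[u]_x)^{d-1}$, and we use $p\ge d$. By \eqref{e.coercive}, $E(D_\e^\cL,u)\le C(1+|\Lambda|^p)|D_\e|$. Summing over $a$ and using H\"older's inequality, we get
\[
H(D_\e,u')\le H(D_\e,u)+\frac C\beta(1+|\Lambda|^{p-1})|D_\e|\qquad\text{for }u'\in A.
\]
Restrict the partition function to $A$. Together with Step~1, this gives
\begin{equation}\label{e.finite}
|\mathcal E^\beta_\e(D,\varphi_\Lambda)-m_\e|\le\frac C\beta\big(1+\log\beta+|\Lambda|^{p-1}\big).
\end{equation}

\step3{Conclusion}
Let $\e\downarrow0$ and then $\beta\uparrow\infty$ in \eqref{e.finite}. By Theorem~\ref{t.W}, $m_\e$ converges to $\oW^\infty(\Lambda)=\lim_\beta\oW^\beta(\Lambda)$, and \eqref{e.rate} holds. As a locally uniform limit, $\oW^\infty$ is deterministic, independent of $D$, continuous and quasiconvex. By \eqref{e.rate}, $|\oW^\beta(\Lambda)-\oW^1(\Lambda)|\le C(1+|\Lambda|^{p-1})$, so the two-sided $p$-growth is uniform in $\beta\in[1,\infty]$.

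The functionals $J^\beta$ are therefore equicoercive on $\varphi+W^{1,p}_0(D)$, and by \eqref{e.rate} they converge to $J^\infty$ uniformly on its bounded subsets. It follows that $\inf J^\beta\to\inf J^\infty$, and that $J^\infty$ inherits $L^p$-lower semicontinuity on these subsets from Theorem~\ref{t.LDP}. If $v_\beta\to v$ in $L^p(D)$ with $J^\beta(v_\beta)$ bounded, then $v_\beta$ is bounded in $\varphi+W^{1,p}_0(D)$, whence
\[
\liminf_{\beta\uparrow\infty}J^\beta(v_\beta)=\liminf_{\beta\uparrow\infty}J^\infty(v_\beta)\ge J^\infty(v).
\]
Constant sequences are recovery sequences. This proves the $\Gamma$-convergence.
\end{proof}

\end{document}
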